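\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Sph{\mathbb{S}}
\def\B{\mathcal{B}}
\def\A{\mathbf{A}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{\bf A short proof of the isoperimetric inequality\\ for the Wiener sausage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian particle in $\R^d$ carries an open set that changes arbitrarily with time. Peres and Sousi proved that the expected volume swept out cannot increase when each set is replaced by the centered ball of the same volume. We give a short proof of the full theorem that assumes no rearrangement inequality. The main step is the triangle inequality, applied to the even and odd parts of a function under a reflection.
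\newline
\newline
\emph{Keywords and phrases.} Wiener sausage, Brownian motion, random walk, reflection, polarization.
\newline
MSC 2020 \emph{subject classifications.} Primary 60J65, 26D15; Secondary 60D05, 60G50.
\end{abstract}

\section{Introduction}

Throughout, $\xi$ is a standard Brownian motion in $\R^d$, where $d\geq 1$. The region $\cup_{s\leq t}(\xi(s)+A)$ swept out by a set $A$ is called a Wiener sausage. We write $\B(x,r)$ for the open ball with center $x$ and radius $r$. For a Borel set $A$, we write $A^*$ for the open ball centered at $0$ with the same volume as $A$; this means $\emptyset$ if $\vol(A)=0$ and $\R^d$ if $\vol(A)=\infty$.

When $d\geq 3$, the expected volume of the sausage grows at a rate given by the Newtonian capacity of $A$ (see \cite{Spitzer}), and replacing $A$ by $A^*$ does not increase the capacity \cite{PoSz}. Peres and Sousi showed that the comparison holds at every finite time, even for sets that vary along the way.

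\begin{theorem}[\cite{PS}]\label{thm:main}
For every family $(D_s)_{s\geq 0}$ of open subsets of $\R^d$ and every $t\geq 0$,
\[
\E\left[\vol\left(\cup_{s\leq t}(\xi(s)+D_s)\right)\right]\geq
\E\left[\vol\left(\cup_{s\leq t}(\xi(s)+D_s^*)\right)\right].
\]
\end{theorem}

The map $s\mapsto D_s$ need not be measurable; that both volumes are random variables will come out of the proof. The choice $D_s=\B(f(s),r)$ shows that no drift $f$ can reduce the expected volume of the sausage of a ball.

The proof in \cite{PS} starts from a rearrangement theorem of Burchard and Schmuckenschl\"ager \cite{BS} on the sphere. It passes to $\R^d$ by a coupling, to Brownian motion by Donsker's theorem, and to continuous time by L\'evy's modulus of continuity. The purpose of this note is to give a direct proof that needs none of these. It uses only Fubini's theorem, polar coordinates and monotone convergence.

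\begin{remark}
The simplest earlier approach that we know is due to Drewitz, Sousi and Sun \cite{DSS}, and it applies to general L\'evy processes. It is an induction on the number of time steps that takes the Riesz rearrangement inequality as its input. In continuous time it imposes a regularity condition on $s\mapsto D_s$. For Gaussian steps, the Riesz inequality amounts to the case of two times in Theorem~\ref{thm:main} (see Section~\ref{sec:conclusion}). The argument below does not assume that case, and it takes no more work for $n$ times than for two.
\end{remark}

\begin{remark}
We use polarization, a classical method; see \cite{BT,BrSo,BS}. It was applied to sausages by Sousi and Winkler \cite{SW}, for boxes carried by a lattice walk, and by Dareiotis \cite{Dar}, for a fixed compact set carried by Brownian motion. Both prove versions of Lemma~\ref{lem:polar} below. The first paper uses the combinatorial inequality \cite[Lemma~2.6]{BS}, and the second uses a parabolic maximum principle.

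Our proof of the lemma rests on the observation that polarization keeps the even part of a function and replaces the odd part by its absolute value. Passing to sums and differences in this way is reminiscent of Ginibre's proof of correlation inequalities \cite{Gin}. Lemma~\ref{lem:average} is the averaging estimate of Burchard and Fortier \cite{BF} (see also \cite[Section~2]{Bur}), and we include its proof.
\end{remark}

A separability argument will reduce Theorem~\ref{thm:main} to the following inequality for random walks.

\begin{proposition}\label{prop:walk}
Let $X_1,\ldots,X_n$ be independent random vectors in $\R^d$ such that $X_k$ has density $\phi_k(\|x\|)$, where $\phi_k:[0,\infty)\to[0,\infty)$ is nonincreasing. Put $z(0)=0$ and $z(k)=X_1+\cdots+X_k$. Then all Borel sets $A_0,\ldots,A_n\subset\R^d$ satisfy
\begin{equation}\label{eq:walk}
\E\left[\vol\left(\cup_{k=0}^n(z(k)+A_k)\right)\right]\geq
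\E\left[\vol\left(\cup_{k=0}^n(z(k)+A_k^*)\right)\right].
\end{equation}
\end{proposition}

This statement is also known. It contains \cite[Proposition~1.6]{PS} and is contained in the main inequality of \cite{DSS}, where it is traced back to Friedberg and Luttinger \cite{FL} and M\'endez-Hern\'andez \cite{MH}.

Section~\ref{sec:walk} proves Proposition~\ref{prop:walk}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} comments on the scope of the method.

\section{Polarization and proof of Proposition~\ref{prop:walk}}\label{sec:walk}

Write $V(\A)$ for the left side of \eqref{eq:walk}, where $\A=(A_0,\ldots,A_n)$.

By a \emph{reflection} we mean the reflection $\sigma$ in an affine hyperplane that does not pass through $0$. Let $H$ be the open half-space bounded by this hyperplane that does not contain $0$. Then
\begin{equation}\label{eq:dist}
\|\sigma x\|<\|x\| \quad\text{and}\quad \|x-y\|\leq\|x-\sigma y\| \qquad\text{for } x,y\in H.
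\end{equation}
The \emph{polarization} $A^\sigma$ of a Borel set $A$ is obtained by moving each $x\in A\cap H$ to $\sigma x$, unless $\sigma x$ already belongs to $A$. It is a Borel set with the same volume as $A$.

Let $B$ be a ball of finite radius centered at $0$. By \eqref{eq:dist}, no point is moved out of $B$, and a point $y\in A\setminus B$ is moved into $B$ exactly when $\sigma y\in B\setminus A$. Hence $A\subset B$ implies $A^\sigma\subset B$, and for every $A$,
\begin{equation}\label{eq:gain}
\vol(B\setminus A^\sigma)=\vol(B\setminus A)-\vol\big((B\setminus A)\cap\sigma(A\setminus B)\big).
\end{equation}

\begin{lemma}\label{lem:polar}
Every reflection $\sigma$ satisfies $V(A_0^\sigma,\ldots,A_n^\sigma)\leq V(A_0,\ldots,A_n)$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
The even and odd parts of a bounded Borel function $f$ on $\R^d$ are
\[
f_\pm(x)=\tfrac12\big(f(x)\pm f(\sigma x)\big),\qquad x\in H.
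\]
Write $f\prec g$ if $|f_+|\leq g_+$ and $|f_-|\leq g_-$ on $H$. Let $P_kf(x)=\E[f(x-X_k)]$. Then
\begin{gather*}
(fh)_\pm=f_+h_\pm+f_-h_\mp,\\
(P_kf)_\pm(x)=\int_H\big[\phi_k(\|x-y\|)\pm\phi_k(\|x-\sigma y\|)\big]f_\pm(y)\,dy.
\end{gather*}
The second identity comes from splitting $\R^d$ into $H$ and $\sigma H$, and its kernel is nonnegative for both signs by \eqref{eq:dist}. So the triangle inequality gives
\begin{equation}\label{eq:rules}
f\prec g,\ \ f'\prec g' \quad\Longrightarrow\quad ff'\prec gg',\ \ P_kf\prec P_kg.
\end{equation}

Now let $f_k=1-\1_{A_k}$ and $g_k=1-\1_{A_k^\sigma}$. For $x\in H$, the values $g_k(x)$ and $g_k(\sigma x)$ are respectively the larger and the smaller of $f_k(x)$ and $f_k(\sigma x)$. Thus $(g_k)_\pm=|(f_k)_\pm|$, and so $f_k\prec g_k$. Repeated use of \eqref{eq:rules} yields
\[
q:=f_0P_1\big(f_1P_2(\cdots P_nf_n)\big)\ \prec\ g_0P_1\big(g_1P_2(\cdots P_ng_n)\big)=:\tilde q.
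\]
Since the steps are independent, $q(x)=\P(x-z(k)\notin A_k\text{ for all }k)$, and $\tilde q(x)$ is the same probability for the sets $A_k^\sigma$. By Fubini's theorem,
\[
V(\A)=\int_{\R^d}(1-q)=2\int_H(1-q_+)\geq 2\int_H(1-\tilde q_+)=V(A_0^\sigma,\ldots,A_n^\sigma).\qedhere
\]
\end{proof}

The next lemma finds a reflection for which the last term of \eqref{eq:gain} is not too small.

\begin{lemma}[\cite{BF}]\label{lem:average}
For each $R>0$ there is $c=c(d,R)>0$ with the following property. For all Borel sets $E,F\subset\B(0,R)$, some reflection $\sigma$ satisfies
\[
\vol(E\cap\sigma F)\geq c\,\vol(E)\,\vol(F).
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\Sph$ be the unit sphere of $\R^d$ and $a$ its area (we use counting measure if $d=1$). Choose $u\in\Sph$ and $r\in(-R,R)\setminus\{0\}$ uniformly and independently, and let
\[
\sigma x=x+2(r-\langle x,u\rangle)u.
\]
Fix $x\in E$. Given $u$, the point $\sigma x$ is uniform on a segment of length $4R$ in the line $x+\R u$. This segment contains every point $y$ of $F$ on that line, because $y$ corresponds to $r=\langle x+y,u\rangle/2\in(-R,R)$. Passing to polar coordinates around $x$,
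\[
\P(\sigma x\in F)=\frac{1}{4Ra}\int_{\Sph}\int_{\R}\1_F(x+\rho u)\,d\rho\,du
=\frac{1}{2Ra}\int_F\frac{dy}{\|y-x\|^{d-1}}\geq\frac{\vol(F)}{(2R)^da}.
\]
Integrating over $x\in E$ gives $\E[\vol(E\cap\sigma F)]\geq c\,\vol(E)\,\vol(F)$ with $c=(2R)^{-d}a^{-1}$. Some reflection does at least as well as the average.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:walk}}]
As $R\to\infty$, the sets $A_k\cap\B(0,R)$ increase to $A_k$, and the balls $(A_k\cap\B(0,R))^*$ increase to $A_k^*$. By monotone convergence we may therefore assume that every $A_k$, and hence every $A_k^*$, lies in $\B(0,R)$.

Fix $\epsilon>0$. Suppose that $\vol(A_k^*\setminus A_k)>\epsilon$ for some $k$. Apply Lemma~\ref{lem:average} to $E=A_k^*\setminus A_k$ and $F=A_k\setminus A_k^*$, which have equal volumes, and polarize all $n+1$ sets by the resulting reflection. The sets keep their volumes and stay in $\B(0,R)$, and $V$ does not increase by Lemma~\ref{lem:polar}. By \eqref{eq:gain}, no term of the finite nonnegative sum
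\[
\sum_{j=0}^n\vol(A_j^*\setminus A_j)
\]
increases, and the $k$th term drops by at least $c\epsilon^2$.

This step can thus be repeated only finitely often. We end with a tuple $\A'$ such that $V(\A')\leq V(\A)$ and $\vol(A_k^*\setminus A_k')\leq\epsilon$ for every $k$. By subadditivity of volume,
\[
V(A_0^*,\ldots,A_n^*)\leq V(\A')+\sum_{k=0}^n\vol(A_k^*\setminus A_k')\leq V(\A)+(n+1)\epsilon.
\]
Now let $\epsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

No approximation of the path or of the sets is needed, because countably many deterministic times already produce the whole sausage.

\begin{lemma}\label{lem:countable}
For any open sets $(D_s)_{s\leq t}$ there is a countable set $S\subset[0,t]$ such that every continuous $w:[0,t]\to\R^d$ satisfies
\[
\cup_{s\leq t}(w(s)+D_s)=\cup_{s\in S}(w(s)+D_s).
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Every subset of $\R$ is separable. So for each open ball $Q$ with rational center and radius we may choose a countable dense subset $S_Q$ of $\{s\in[0,t]:Q\subset D_s\}$. Let $S=\cup_Q S_Q$.

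If $x\in w(s)+D_s$, then $x-w(s)\in Q\subset D_s$ for one of these balls $Q$. For $s'\in S_Q$ close enough to $s$, continuity gives $x-w(s')\in Q\subset D_{s'}$, that is, $x\in w(s')+D_{s'}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $S$ be the union of $\{0\}$ and the two countable sets that Lemma~\ref{lem:countable} provides for $(D_s)$ and $(D_s^*)$. Take finite sets $S_m$ that contain $0$ and increase to $S$. The increments of $\xi$ between consecutive times of $S_m$ are independent, and their Gaussian densities are decreasing functions of the norm. Proposition~\ref{prop:walk} gives
\[
\E\left[\vol\left(\cup_{s\in S_m}(\xi(s)+D_s)\right)\right]\geq
\E\left[\vol\left(\cup_{s\in S_m}(\xi(s)+D_s^*)\right)\right].
\]
By Lemma~\ref{lem:countable}, as $m\to\infty$ these two volumes increase to the two volumes in the theorem, which are therefore random variables. Monotone convergence completes the proof.
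\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

\begin{enumerate}
\item
For a ball with a drift, Lemma~\ref{lem:average} can be dropped as well. The polarization of $\B(x,r)$ is $\B(\sigma x,r)$ if $x\in H$, and is $\B(x,r)$ otherwise. So for $x\neq0$, the reflection that exchanges $x$ and $0$ centers this ball and does not disturb the balls that are already centered. When all the $A_k$ are balls, \eqref{eq:walk} thus follows from at most $n+1$ applications of Lemma~\ref{lem:polar}. Lattice boxes are centered in the same way in \cite{SW}.

\item
For two sets of finite volume,
\[
V(A_0,A_1)=\vol(A_0)+\vol(A_1)-\int_{A_0}\int_{A_1}\phi_1(\|x-y\|)\,dy\,dx.
\]
The case $n=1$ of Proposition~\ref{prop:walk} is therefore the Riesz inequality for two sets and a radially nonincreasing kernel, so Section~\ref{sec:walk} includes a proof of that inequality.

\item
The assumption on the densities was used only in Lemma~\ref{lem:polar}, to make $P_k$ act on even and odd parts through nonnegative kernels. The inequality of \cite{DSS} allows arbitrary densities and rearranges them along with the sets. That extension is not needed for Brownian motion, and the present argument does not give it.
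\end{enumerate}

\end{document}
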